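\documentclass[12pt]{iopart}
\usepackage{iopams}

\newcommand{\half}{\mbox{$\textstyle \frac{1}{2}$}}
\newcommand{\quat}{\mbox{$\textstyle \frac{1}{4}$}}
\newcommand{\octa}{\mbox{$\textstyle \frac{1}{8}$}}
\newcommand{\dd}{{\rm d}}
\newcommand{\ii}{{\rm i}}
\newcommand{\ee}{{\rm e}}
\newcommand{\EP}{{\mathbb E}}
\newcommand{\EQ}{{\mathbb E}^{\mathbb Q}}
\newcommand{\Prob}{{\rm Prob}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Martingale Models for the Reduction of Nonconserved Observables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The projection postulate of L\"uders is known to follow from the
stochastic Schr\"odinger equation when the measured observable
commutes with the Hamiltonian. Here we remove that assumption. For
an arbitrary Hamiltonian and an arbitrarily degenerate observable in
finite dimension, we bound the mean-square distance between the
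random state and the L\"uders state, and the error in the Born
probabilities. The bound is explicit, does not involve the dimension
or the number of eigenvalues, and has the best possible leading
coefficient. We then determine what replaces the L\"uders rule at
later times. As the coupling grows, the graph of the trajectory
approaches, in Hausdorff distance, that of a piecewise deterministic
process on the eigenspaces, decorated by a conditionally Poisson
family of spikes. This extends the known jump limit to degenerate
spectra, and settles the spike problem, for this equation, with any
number of levels. Finally, we obtain the limiting law of the
greatest fluctuation away from an eigenspace.
\end{abstract}

\section{Introduction}

When an observable with a degenerate spectrum is measured, the
eigenvalue obtained does not by itself determine the final state.
The postulate of L\"uders \cite{luders} supplies the missing
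information: the initial state is projected orthogonally onto the
relevant eigenspace. Any dynamical account of measurement ought to
reproduce this rule, and to say how accurately and for how long it
holds.

For the stochastic extensions of the Schr\"odinger equation
introduced in \cite{gisin,diosi,gpr}, the L\"uders rule was derived
by Adler, Brody, Brun and Hughston \cite{abbh}, on the assumption
that the observable $F$ commutes with the Hamiltonian $H$. Later
work on the commuting case has provided closed-form solutions
\cite{bh}, rates of convergence \cite{bp,kng}, and an extension to
general spectra \cite{bcffs0}. If $F$ and $H$ do not commute, the
weights of the eigenspaces cease to be martingales, and under strong
coupling the state jumps occasionally from one eigenspace to
another. The jump rates were found by Bauer, Bernard and Tilloy
\cite{bbt1}. Convergence to a Markov chain was proved by Ballesteros
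{\it et al} \cite{bcffs} for repeated measurements, and by Benoist
{\it et al} \cite{benoist} for diffusions (see also \cite{fr}). Both
\cite{bcffs} and \cite{benoist} assume a nondegenerate measurement,
which excludes the case that the L\"uders postulate was designed
for. For degenerate spectra there is a well-developed theory of the
{\sl averaged} state, including the Zeno limit \cite{fp}, error
bounds for it \cite{burgarth,gong}, and its second-order corrections
\cite{kessler,zanardi}. Individual trajectories have been examined
numerically \cite{longhi}.

The convergence in \cite{benoist} is in a time-averaged topology.
This discards the brief excursions of finite height, or {\sl
spikes}, that persist however strong the coupling
\cite{tbb,bbt2,bb}. The law of the spikes has been established for
two-level systems that reduce to a scalar process
\cite{kl,bccnp,bt}. Its extension to higher dimension is posed as an
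open problem in \cite{benoist,kl}, and to our knowledge has remained
so.

Our aim is to give a theory of the individual trajectories that
requires neither commutativity nor nondegeneracy, and that retains
the spikes. The paper is arranged as follows. Sections 2 and 3 fix
the notation and recall the dynamics. In sections 4 and 5 we prove
our first main result, the L\"uders rule with an explicit error,
given by (\ref{main1}) for a pure initial state and by
(\ref{main1b}) for a mixture. When $F$ and $H$ commute the error
tends to zero with time, and we recover the result of \cite{abbh}.

In section 6 we state our second main result, (\ref{main2}), which
describes the whole trajectory over times long enough for jumps to
occur. The proof occupies sections 7, 8 and 9. It replaces the
one-dimensional methods of \cite{kl,bccnp} with supermartingale
estimates for fractional powers of the eigenspace weights. In
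section 10 we deduce that the leading coefficient in (\ref{main1})
is optimal, and find the law of the greatest fluctuation. We work
throughout with the state-vector equation of \cite{abbh} for a
single observable. The thermal dissipation and imperfect detection
allowed in \cite{benoist} are not treated.

\section{L\"uders States and Zeno Dynamics}

Let ${\mathcal H}$ be a Hilbert space of finite dimension, and let
$H$ and $F$ be Hermitian operators on it. We write $|\psi|$ for the
norm of a vector and $\|\cdot\|$ for the operator norm. The spectral
decomposition of the observable is $F=\sum_{n=1}^D f_nP_n$, where
$D\geq2$, the $f_n$ are distinct, and $P_n$ projects onto an
eigenspace ${\mathcal H}_n$ of any dimension. The least and greatest
values of $|f_m-f_n|$ for $m\neq n$ are denoted $\Delta_-$ and
$\Delta_+$.

The Hamiltonian splits into the Zeno Hamiltonian \cite{fp}, which
commutes with $F$, and a remainder:
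\begin{eqnarray}
H_Z=\sum_n P_nHP_n, \qquad K=H-H_Z .
\end{eqnarray}
Thus $K=0$ if and only if $F$ is conserved. Given a unit vector
$\psi_0$ we put
\begin{eqnarray}
u_n(t)=\ee^{-\ii H_Zt}P_n\psi_0, \qquad \pi_n=|P_n\psi_0|^2, \qquad
\ell_n(t)=\pi_n^{-1/2}u_n(t),
\end{eqnarray}
with $\ell_n=0$ if $\pi_n=0$. Then $\pi_n$ is the Born probability
of the outcome $f_n$, and $\ell_n(t)$ is the L\"uders state, carried
along by the unitary motion within its eigenspace. The distance
between the rays of two unit vectors is measured by
\begin{eqnarray}
d(\psi,\chi)=\left(1-|\langle\psi|\chi\rangle|^2\right)^{1/2}
\leq|\psi-\chi| .
\end{eqnarray}
This is half the trace norm of the difference of the two
projections, and is therefore a metric.

\section{Reduction Dynamics and the Reference Measure}

With $\hbar=1$, the equation to be studied is
\begin{eqnarray}
\dd\psi_t=-\ii H\psi_t\dd t-\octa\sigma^2(F-F_t)^2\psi_t\dd t
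+\half\sigma(F-F_t)\psi_t\dd W_t , \label{sse}
\end{eqnarray}
where $\sigma>0$, $F_t=\langle\psi_t|F|\psi_t\rangle$, and $W_t$ is
a Brownian motion under the physical measure ${\mathbb P}$. The norm
is preserved. On the unit sphere the coefficients are Lipschitz,
with constants that do not involve the dimension, so the solution is
unique and has the strong Markov property.

We recall the standard linear representation of (\ref{sse})
\cite{gpr,bg}. Let $\xi_t$ be a Brownian motion under a measure
${\mathbb Q}$, and let
\begin{eqnarray}
\dd\phi_t=-\ii H\phi_t\dd t-\octa\sigma^2F^2\phi_t\dd t
+\half\sigma F\phi_t\dd\xi_t, \qquad \phi_0=\psi_0 . \label{lin}
\end{eqnarray}
Then $|\phi_t|^2$ is a positive ${\mathbb Q}$-martingale. If we use
it as the density of ${\mathbb P}$ up to time $t$, then
$\psi_t=\phi_t/|\phi_t|$ solves (\ref{sse}), and
$\xi_t=W_t+\sigma\int_0^tF_s\dd s$. We define the {\sl outcome}
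$N_t$ at time $t>0$ to be the index of the eigenvalue nearest to
$\xi_t/(\sigma t)$. This rule uses no knowledge of $H$ or $\psi_0$.

The following rates and operators will occur repeatedly:
\begin{eqnarray}
\eps=\sigma^{-2}, \qquad \Gamma_{mn}=\octa\sigma^2(f_m-f_n)^2,
\qquad \gamma=\octa\sigma^2\Delta_-^2, \\
L_{mn}=\frac{4P_mHP_n}{|f_m-f_n|} \quad (m\neq n), \qquad
R_n=\sum_{m\neq n}L_{mn}^\dagger L_{mn} .
\end{eqnarray}
They are related by
\begin{eqnarray}
\Gamma_{mn}^{-1}P_nHP_mHP_n=\half\eps L_{mn}^\dagger L_{mn} .
\label{rel}
\end{eqnarray}

\section{Accuracy of the L\"uders Rule}

Let us set $\kappa=3\|K\|/\gamma$ and define
\begin{eqnarray}
\Lambda_t=\eps\sum_n\sum_{m\neq n}\int_0^t|L_{mn}u_n(s)|^2\dd s
\;\leq\;\frac{2\|K\|^2t}{\gamma} , \label{Lambda} \\
\Theta_t=\left(\Lambda_t+2\kappa\sqrt{\Lambda_t}\right)^{1/2}
+2\ee^{-\gamma t/2} .
\end{eqnarray}
We shall show that {\it for every Hamiltonian, every observable,
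every initial state, and all $\sigma,t>0$, the solution of
(\ref{sse}) satisfies}
\begin{eqnarray}
\EP\left[1-|\langle\ell_{N_t}(t)|\psi_t\rangle|^2\right]
\leq\Theta_t^2 . \label{main1}
\end{eqnarray}

The idea is to compare (\ref{lin}), under ${\mathbb Q}$, with the
same equation for the commuting Hamiltonian $H_Z$. As in
\cite{abbh}, the latter is solved by geometric Brownian motions:
\begin{eqnarray}
\Phi_t=\sum_ng_n(t)u_n(t), \qquad
g_n(t)=\exp\left(\half\sigma f_n\xi_t-\quat\sigma^2f_n^2t\right),
\end{eqnarray}
and $\EQ[g_n(t)g_k(t)]=\ee^{-\Gamma_{nk}t}$. The difference
$Y_t=\phi_t-\Phi_t$ vanishes initially, and satisfies (\ref{lin})
with the extra term $-\ii K\Phi_t\dd t$. Put
\begin{eqnarray}
J(t)=\EQ\left[|Y_t|^2\right], \qquad
x_n(t)=\EQ\left[g_n(t)Y_t\right],
\end{eqnarray}
and $A_n=\octa\sigma^2(F-f_n)^2$. The equations are linear, so all
moments are finite, and Ito's product rule gives the closed system
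\begin{eqnarray}
\dot J=2\,{\rm Re}\sum_n\langle x_n|-\ii Ku_n\rangle , \label{Jdot} \\
\dot x_n=-(\ii H+A_n)x_n-\ii Ku_n
-\ii K\sum_{k\neq n}\ee^{-\Gamma_{nk}t}u_k . \label{xdot}
\end{eqnarray}
Define nonnegative functions $a$ and $b$ by
\begin{eqnarray}
a(t)^2=\sum_n|x_n(t)|^2, \qquad
b(t)^2=2\int_0^t\sum_n\langle x_n|A_n|x_n\rangle\dd s .
\end{eqnarray}
The vector $Ku_n$ is orthogonal to ${\mathcal H}_n$, the kernel of
$A_n$, and (\ref{rel}) shows that
$\sum_n|A_n^{-1/2}Ku_n|^2=\half\dot\Lambda_t$. The Cauchy-Schwarz
inequality applied to (\ref{Jdot}) therefore yields
\begin{eqnarray}
J(t)\leq b(t)\sqrt{\Lambda_t} . \label{Jb}
\end{eqnarray}

Next we estimate the last term in (\ref{xdot}). The $u_k$ are
orthogonal, and the $j$-th eigenvalue on either side of $f_k$ is at
least $j\Delta_-$ away from it. Hence
\begin{eqnarray}
\sum_n\Big|\sum_{k\neq n}\ee^{-\Gamma_{nk}t}u_k\Big|^2
=\sum_k\pi_k\sum_{n\neq k}\ee^{-2\Gamma_{nk}t}
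\leq2\Big(\sum_{j\geq1}\ee^{-\gamma j^2t}\Big)^2 .
\end{eqnarray}
The square root of the right side has integral
$\sqrt2\,\pi^2/(6\gamma)<3/\gamma$ over $(0,\infty)$. Now fix $t$,
and write $a_*=\sup_{s\leq t}a(s)$. We take the inner product of
(\ref{xdot}) with $2x_n$, sum the real parts over $n$, and
integrate. The term containing $H$ drops out, and the term
containing $Ku_n$ reproduces (\ref{Jdot}). For $s\leq t$ we obtain
\begin{eqnarray}
a(s)^2+b(s)^2\leq J(s)+2\kappa a_*
\leq b(s)\sqrt{\Lambda_t}+2\kappa a_* . \label{energy}
\end{eqnarray}
Since $b\sqrt{\Lambda_t}-b^2\leq\quat\Lambda_t$, we have
$a_*^2\leq\quat\Lambda_t+2\kappa a_*$, and so
$a_*\leq\half\sqrt{\Lambda_t}+2\kappa$. Inserting this in
(\ref{energy}) gives
\begin{eqnarray}
\left(b(t)-\half\sqrt{\Lambda_t}\right)^2
\leq\quat\Lambda_t+\kappa\sqrt{\Lambda_t}+4\kappa^2
\leq\left(\half\sqrt{\Lambda_t}+2\kappa\right)^2 .
\end{eqnarray}
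Thus $b(t)\leq\sqrt{\Lambda_t}+2\kappa$, and by (\ref{Jb})
\begin{eqnarray}
\EQ\left[|\phi_t-\Phi_t|^2\right]
\leq\Lambda_t+2\kappa\sqrt{\Lambda_t} . \label{L2}
\end{eqnarray}

It remains to select the term of $\Phi_t$ that corresponds to the
outcome, namely $\Phi_t^L=g_{N_t}(t)u_{N_t}(t)$. Under the measure
${\mathbb P}_n$ with density $g_n(t)^2$, the variable
$\xi_t/(\sigma t)$ is normal with mean $f_n$ and variance
$1/(\sigma^2t)$. The outcome can differ from $n$ only if this
variable is at least $\half\Delta_-$ from its mean, so the Gaussian
tail bound gives ${\mathbb P}_n[N_t\neq n]\leq\ee^{-\gamma t}$.
Consequently
\begin{eqnarray}
\EQ\left[|\Phi_t-\Phi_t^L|^2\right]
=\sum_n\pi_n{\mathbb P}_n[N_t\neq n]\leq\ee^{-\gamma t} ,
\label{tail}
\end{eqnarray}
and together with (\ref{L2}) this shows that
\begin{eqnarray}
\left(\EQ\left[|\phi_t-\Phi_t^L|^2\right]\right)^{1/2}
\leq\Theta_t-\ee^{-\gamma t/2} . \label{L2L}
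\end{eqnarray}
After the change of measure, the left side of (\ref{main1}) is the
${\mathbb Q}$-expectation of the squared distance from $\phi_t$ to
the span of $\ell_{N_t}(t)$. Since $\Phi_t^L$ lies in that span,
(\ref{main1}) follows.

If $K=0$, then $\Theta_t=2\ee^{-\gamma t/2}$, and the reduction to
the L\"uders state is asymptotically exact. If $0<\kappa<1$, then at
the time $t=2\gamma^{-1}\ln(1/\kappa)$ we have
\begin{eqnarray}
\Theta_t\leq\kappa\left(3+\frac{2}{3}\sqrt{\ln(1/\kappa)}\right).
\end{eqnarray}
An error of the same order was obtained in \cite{bcffs} for repeated
measurements of a nondegenerate observable, with an unspecified
constant. Here the constants are absolute, and no restriction is
placed on the size of $H_Z$.

\section{Born Probabilities and Mixed States}

The same estimate controls the outcome probabilities together with
the conditional density matrices. Suppose that $\psi_0$ is random
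and independent of $W_t$, with density matrix $\rho_0$. Let
$\Lambda_t$ now denote the average of (\ref{Lambda}), which depends
only on $\rho_0$, and define $\Theta_t$ accordingly. Then, with
$\|\cdot\|_1$ the trace norm, {\it the general L\"uders rule holds in
the form}
\begin{eqnarray}
\sum_n\left\|\,\EP\left[1_{\{N_t=n\}}|\psi_t\rangle\langle\psi_t|\right]
-\ee^{-\ii H_Zt}P_n\rho_0P_n\ee^{\ii H_Zt}\right\|_1\leq2\Theta_t .
\label{main1b}
\end{eqnarray}
In particular, taking traces, we have
$\sum_n|\Prob[N_t=n]-{\rm Tr}\,P_n\rho_0|\leq2\Theta_t$.

To see this, first let $\psi_0$ be fixed. The expectation in
(\ref{main1b}) equals
$\EQ[1_{\{N_t=n\}}|\phi_t\rangle\langle\phi_t|]$. If $\phi_t$ is
replaced by $\Phi_t^L$, it becomes
${\mathbb P}_n[N_t=n]\,|u_n\rangle\langle u_n|$. Summed over $n$,
the cost of this replacement in trace norm is at most
\begin{eqnarray}
\EQ\left[|\phi_t-\Phi_t^L|\,(|\phi_t|+|\Phi_t^L|)\right]
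\leq2\Theta_t-2\ee^{-\gamma t/2},
\end{eqnarray}
by (\ref{L2L}). Replacing ${\mathbb P}_n[N_t=n]$ by unity costs at
most $\ee^{-\gamma t}$, by (\ref{tail}). This proves (\ref{main1b})
for a pure state. The general case follows by conditioning on
$\psi_0$ and using Jensen's inequality, since $\Theta_t$ is a
concave function of $\Lambda_t$.

\section{Jumps and Spikes}

The bound (\ref{main1}) ceases to be small when $t$ is of order
$\sigma^2$. We now describe the trajectory on that time-scale,
choosing the unit of time so that $\|H\|\leq1$.

On each eigenspace ${\mathcal H}_n$ we introduce the contraction
semigroup
\begin{eqnarray}
S_n(t)=\ee^{G_nt}, \qquad G_n=-\ii P_nHP_n-\half\eps R_n .
\end{eqnarray}
Let $\chi_t$ be the following process, of the kind familiar from
photon counting \cite{dcm}. Its initial value is the L\"uders state
$\ell_n(0)$ with probability $\pi_n$. From a point
$\chi\in{\mathcal H}_n$ it follows the curve
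\begin{eqnarray}
\bar\chi_t=S_n(t)\chi/|S_n(t)\chi| \label{flow}
\end{eqnarray}
until it jumps. A jump to $L_{mn}\chi_{t-}/|L_{mn}\chi_{t-}|$ occurs
at the rate $\eps|L_{mn}\chi_{t-}|^2$, and will be called an {\sl
event} of direction $m$ and height $x=1$.

Given the path of $\chi_t$, we add further events, the {\sl spikes},
which have no effect on the path. While $\chi_t\in{\mathcal H}_n$,
the times and heights of the spikes of the various directions
$m\neq n$ form independent Poisson processes with intensities
\begin{eqnarray}
\eps|L_{mn}\chi_t|^2\,\dd t\,\frac{\dd x}{x^2}, \qquad 0<x<1 .
\label{intensity}
\end{eqnarray}
To each event $(t,m,x)$, whether jump or spike, we attach the arc
\begin{eqnarray}
w(p)=\sqrt{1-p}\;\chi_{t-}
-\ii\sqrt p\;\frac{L_{mn}\chi_{t-}}{|L_{mn}\chi_{t-}|},
\qquad 0\leq p\leq x . \label{arc}
\end{eqnarray}

Let ${\mathcal G}$ be the set of pairs $(t,\psi_t)$ with
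$\sigma^{-1}\leq t\leq\sigma^2T$. Let ${\mathcal G}^*$ consist of
the pairs $(t,\chi_t)$ over the same interval, together with the
pairs $(t,w(p))$ for all events in it. We write $d_H$ for the
Hausdorff distance associated with the metric
$|t-t'|+d(\psi,\psi')$.

Our second main result is as follows. {\it Fix the eigenvalues
$f_1,\ldots,f_D$ and numbers $T,\omega>0$. There is a $\sigma_0$,
depending on nothing else, such that for $\sigma\geq\sigma_0$, for
any dimensions of the eigenspaces, any $H$ with $\|H\|\leq1$, and
any initial state, the two processes can be constructed on one
probability space in such a way that}
\begin{eqnarray}
\Prob\left[d_H({\mathcal G},{\mathcal G}^*)>\omega\right]
\leq\omega . \label{main2}
\end{eqnarray}
{\it If $\psi_0$ is an eigenstate of $F$, the interval may be taken
to begin at $t=0$.}

Time has not been rescaled in (\ref{main2}). Events are located to
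within $\omega$ in an interval of length $\sigma^2T$. This precision
is needed in the degenerate case, because $H_Z$ rotates the state at
a rate of order one, and the result of a jump depends on the moment
at which it occurs. In the nondegenerate case the rays $\chi_t$ form
the Markov chain of \cite{bbt1,benoist}. If time is then measured in
units of $\sigma^2$, the law of the decorated process is independent
of $\sigma$, and (\ref{main2}) extends the Hausdorff convergence of
\cite{bccnp} to any number of levels. Each spike involves only two
levels, even if other eigenvalues lie between them.

For the proof we fix a threshold $0<\delta\leq\Delta_-/(2\Delta_+)$.
By (\ref{intensity}), the events of direction $m$ and height at
least $\delta$, jumps included, occur at the rate
$\eps|L_{mn}\chi_{t-}|^2/\delta$. They carry independent heights $X$
with the law
\begin{eqnarray}
\Prob[X\geq x]=\delta/x, \qquad \delta\leq x\leq1 . \label{height}
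\end{eqnarray}
We shall match these events, one at a time, with excursions of
$\psi_t$. A decomposition into cycles was used for scalar diffusions
by Kolb and Liesenfeld \cite{kl}.

\section{Motion Near an Eigenspace}

In this section and the next we fix $n$, and consider any sequence
of systems with the given eigenvalues and $\|H\|\leq1$, along which
$\eps\to0$ and $|\psi_0-\chi|\to0$ for unit vectors
$\chi\in{\mathcal H}_n$. The space, the Hamiltonian and $\chi$ may
all vary along the sequence. Constants $C$, and those implied by
$O(\cdot)$, depend only on the eigenvalues, $T$ and $\delta$. For
random quantities $o(1)$ means convergence to zero in probability.

We write $p_m=|P_m\psi_t|^2$, $q=1-p_n$ and $\Delta_m=f_m-f_n$. Let
$\tau$ be the first time at which $q=\delta$, and let
$\hat\tau=\min(\tau,T/\eps)$. For $t\leq\tau$ we have
\begin{eqnarray}
q\leq\half, \qquad |F_t-f_n|\leq\Delta_+q, \qquad
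|f_m-F_t|\geq\half\Delta_- \quad (m\neq n). \label{near}
\end{eqnarray}
The components of (\ref{sse}) are
$\dd(P_m\psi_t)=-\ii P_mH\psi_t\dd t+P_m\psi_t\,\dd M_m$, where
\begin{eqnarray}
\dd M_m=\half\sigma(f_m-F_t)\dd W_t-\octa\sigma^2(f_m-F_t)^2\dd t .
\end{eqnarray}
Let ${\mathcal E}_m>0$ be the solution of
$\dd{\mathcal E}_m={\mathcal E}_m\dd M_m$ with initial value one.
Any solution of $\dd\zeta=j\,\dd t+\zeta\,\dd M_m$, with $j$
continuous and adapted, is the product of ${\mathcal E}_m$ and a
process with derivative $j/{\mathcal E}_m$. If ${\mathcal D}$
denotes the drift, the product rule therefore gives, for
$\alpha\geq1$,
\begin{eqnarray}
{\mathcal D}|\zeta|^\alpha\leq\alpha|\zeta|^{\alpha-1}|j|
-\octa\alpha(2-\alpha)\sigma^2(f_m-F_t)^2|\zeta|^\alpha .
\label{drift}
\end{eqnarray}

We apply this to $P_m\psi_t$, and also to the nonnegative scalar
processes defined for $m\neq n$ by
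\begin{eqnarray}
\dd c_m=\dd t+c_m\dd M_m, \qquad c_m(0)=0 .
\end{eqnarray}
These are analogues of the linearised processes used for two-level
systems in \cite{bbt2,bb}. Let $\bar\tau$ be the earlier of
$\hat\tau$ and the first time at which some $c_m$ reaches
$\eps^{-1/2}$. Up to $\bar\tau$ all these processes are bounded, so
the stochastic integrals that arise from them have mean zero.

Let $\zeta$ be $P_m\psi_t$ or $c_m$, with $m\neq n$, so that
$|j|\leq1$ and $|\zeta_0|\leq1$. For fixed $\alpha\in[1,2)$,
(\ref{near}), (\ref{drift}) and Young's inequality give
${\mathcal D}|\zeta|^\alpha\leq
C\eps^{\alpha-1}-|\zeta|^\alpha/(C\eps)$. Since
$\bar\tau\leq T/\eps$, we deduce that
\begin{eqnarray}
\EP\int_0^{\bar\tau}|\zeta|^\alpha\dd t\leq C\eps^{\alpha-1} .
\label{occ}
\end{eqnarray}
Taking $\alpha=2$ in (\ref{drift}) and $\alpha=1$ in (\ref{occ}), we
find $\EP[c_m(\bar\tau)^2]\leq C$, whence
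\begin{eqnarray}
\Prob[\bar\tau\neq\hat\tau]\leq C\eps . \label{stop}
\end{eqnarray}
Taking $\alpha=3/2$ in (\ref{occ}), and using
$|\zeta|\leq\eps^{-1/2}$, we find
\begin{eqnarray}
\EP\int_0^{\bar\tau}\Big(q+\sum_{m\neq n}c_m^2\Big)\dd t
\leq C\eps^{1/4} . \label{occ2}
\end{eqnarray}
Thus terms quadratic in the small components are negligible even
when integrated over a time of order $1/\eps$.

We can now follow the direction $\theta_t=P_n\psi_t/|P_n\psi_t|$ of
the large component. Put $y=P_n\psi_t/{\mathcal E}_n$,
$z_m=P_m\psi_t/{\mathcal E}_n$, and $z=\sum_{m\neq n}z_m$. Ito's
lemma gives
\begin{eqnarray}
\dd y&=&-\ii P_nH(y+z)\dd t , \label{y} \\
\dd z_m&=&-\ii P_mH(y+z)\dd t-\Gamma_{mn}z_m\dd t \nonumber \\
&&+\half\sigma\Delta_mz_m\left(\dd W_t+\sigma(F_t-f_n)\dd t\right).
\end{eqnarray}
It follows from (\ref{y}) that $\theta_t=y/|y|$ is differentiable,
with $|\dot\theta_t|\leq p_n^{-1/2}\leq2$. To remove the term in $z$
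from (\ref{y}) we add a corrector, in the manner of \cite{psv}:
\begin{eqnarray}
\tilde y=y-\ii\sum_{m\neq n}\Gamma_{mn}^{-1}P_nHz_m=y+O(\eps|z|) .
\end{eqnarray}
By use of (\ref{rel}) and (\ref{near}) we then obtain
\begin{eqnarray}
\dd\tilde y=G_n\tilde y\,\dd t+O\big((\eps+q)|z|\big)\dd t
+O\big(\sqrt\eps\,|z|\big)\dd W_t . \label{ytilde}
\end{eqnarray}

Let us stop this equation at $\bar\tau$, or earlier if $|y|$ reaches
$2$. Until then $|z|^2\leq8q$. On $[0,T/\eps]$ we have
$\|S_n(t)\|\leq1$ and $\|S_n(t)^{-1}\|\leq\ee^{T\|R_n\|/2}\leq C$.
We integrate the equation for $S_n(t)^{-1}\tilde y$, and apply
Doob's $L^2$-inequality to the stochastic integral. Using
$\eps\sqrt q\leq\eps^2+q$ and (\ref{occ2}), we get
\begin{eqnarray}
\EP\Big[\sup_t|y_t-S_n(t)\chi|\Big]\leq|\psi_0-\chi|+C\eps^{1/4},
\end{eqnarray}
the supremum being taken up to the stopping time. In particular,
$|y|$ reaches $2$ before $\bar\tau$ only with probability $o(1)$.
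Since $|S_n(t)\chi|\geq1/C$, we conclude from (\ref{stop}) that {\it
until the first exit the large component follows the curve
(\ref{flow})}:
\begin{eqnarray}
\sup_{t\leq\hat\tau}|\theta_t-\bar\chi_t|=o(1) . \label{follow}
\end{eqnarray}

\section{The First Exit}

We show first that only one of the small components is appreciable
at the time $\tau$. For distinct $m,k\neq n$ consider
\begin{eqnarray}
U=(p_mp_k)^{\beta/2}p_n^{1-\beta}, \qquad
\beta=1+\frac{\Delta_-^2}{4\Delta_+^2} .
\end{eqnarray}
This is the product of
${\mathcal E}_m^\beta{\mathcal E}_k^\beta{\mathcal E}_n^{2-2\beta}$
and an absolutely continuous process. The drift of the first factor,
divided by its value, does not depend on $F_t$, and equals
\begin{eqnarray}
\octa\sigma^2\beta\left[(\beta-1)(\Delta_m+\Delta_k)^2
-(\Delta_m-\Delta_k)^2\right]\leq0 .
\end{eqnarray}
The second factor accounts for the Hamiltonian, which changes each
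amplitude $|P_j\psi_t|$ at a rate of at most one. Hence
${\mathcal D}U\leq Cq^{\beta-1/2}$. By (\ref{occ}) with
$\alpha=2\beta-1\in(1,3/2]$ we have
$\EP[U(\bar\tau)]\leq U(0)+C\eps^{2\beta-2}=o(1)$. Therefore, if
$\mu$ denotes the index $m\neq n$ for which $p_m(\tau)$ is greatest,
then on the event $\tau\leq T/\eps$
\begin{eqnarray}
p_m(\tau)=\delta\,1_{\{\mu=m\}}+o(1) \qquad (m\neq n) .
\label{single}
\end{eqnarray}

The direction and phase of this component are found by means of
$c_m$. The vector $r_m=P_m\psi_t+\ii c_mP_mH\theta_t$ satisfies
$\dd r_m=j\,\dd t+r_m\dd M_m$, with
\begin{eqnarray}
j=-\ii P_mH(\psi_t-\theta_t)+\ii c_mP_mH\dot\theta_t .
\end{eqnarray}
Since $|\psi_t-\theta_t|^2\leq2q$, both $|j|$ and $|r_m|$ are at
most $2(\sqrt q+c_m)$. It follows from (\ref{drift}) with
$\alpha=2$, and from (\ref{occ2}), that
\begin{eqnarray}
\EP\left[|r_m(\bar\tau)|^2\right]\leq q(0)+C\eps^{1/4}=o(1) .
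\label{phase}
\end{eqnarray}

We turn to the law of the pair $(\tau,\mu)$. By (\ref{near}), the
process $Z_m=c_m^2+2c_m/\Gamma_{mn}$ has an almost constant drift:
\begin{eqnarray}
{\mathcal D}Z_m=\frac{2}{\Gamma_{mn}}
+2c_m\left(1-\frac{(f_m-F_t)^2}{\Delta_m^2}\right)
=\frac{2}{\Gamma_{mn}}+O(c_mq) .
\end{eqnarray}
Let $h(t)$ be a Lipschitz function with $|h|,|\dot h|\leq C$ that
vanishes for $t\geq T/\eps$. The process $h(t)|P_mH\theta_t|^2$ is
likewise bounded, with a bounded derivative. We multiply it by
$Z_m$, apply the product rule, and take expectations at $\bar\tau$.
The error terms are $o(1)$ by (\ref{occ}), (\ref{occ2}) and the
bound $\EP[c_m(\bar\tau)^2]\leq C$, and we are left with
\begin{eqnarray}
\EP\left[h(\bar\tau)c_m(\bar\tau)^2|P_mH\theta_{\bar\tau}|^2\right]
=\eps\,\EP\int_0^{\bar\tau}h(t)|L_{mn}\theta_t|^2\dd t+o(1) .
\end{eqnarray}
On the left, $c_m^2|P_mH\theta|^2$ differs from $p_m$ by at most
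$|r_m|(2+|r_m|)$, so (\ref{phase}) and (\ref{single}) apply. On the
right we use (\ref{follow}) and $\eps\bar\tau\leq T$. In view of
(\ref{stop}), the result is
\begin{eqnarray}
\EP\left[h(\tau)1_{\{\mu=m\}}\right]
=\EP\int_0^{\hat\tau}h(t)\lambda_m(t)\dd t+o(1), \label{comp}
\end{eqnarray}
uniformly in $h$, where
$\lambda_m(t)=\eps|L_{mn}\bar\chi_t|^2/\delta$.

Let $(\tau^*,\mu^*)$ be the time and direction of the first event of
height at least $\delta$ for the process of section 6 started at
$\chi$. Its hazard rates are the $\lambda_m(t)$, and we put
$\lambda=\sum_m\lambda_m$. We regard $(\tau,\mu)$ and
$(\tau^*,\mu^*)$ as points of the space formed by joining $D-1$
copies of $[0,T/\eps]$ at their right endpoints, all later times
being sent to the junction. Distance on this space is path length,
truncated at one. Let $h(t,m)$ be a $1$-Lipschitz function on it
that vanishes at the junction, so that $|h|\leq1$, and define
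\begin{eqnarray}
v(t)=\int_t^\infty\exp\Big(-\int_t^s\lambda(u)\dd u\Big)
\sum_m\lambda_m(s)h(s,m)\,\dd s .
\end{eqnarray}
Then $v(0)=\EP[h(\tau^*,\mu^*)]$, $|v|\leq1$, $v=0$ for
$t\geq T/\eps$, and $\dot v=-\sum_m\lambda_m(h(\cdot,m)-v)$.
Applying (\ref{comp}) to $h(\cdot,m)-v$ and summing over $m$, we
obtain
\begin{eqnarray}
\EP\left[h(\tau,\mu)-v(\hat\tau)\right]
=v(0)-\EP[v(\hat\tau)]+o(1) .
\end{eqnarray}
Thus $\EP[h(\tau,\mu)]-\EP[h(\tau^*,\mu^*)]=o(1)$, uniformly in $h$.

Now we use the Kantorovich-Rubinstein theorem. For two laws on a
compact metric space, it states that the supremum of such
differences over $1$-Lipschitz functions equals the least mean
distance attained by a coupling. An optimal coupling can be chosen
to depend measurably on the laws (\cite{villani}, theorem 5.10 and
corollary 5.22). We may therefore generate $(\tau^*,\mu^*)$, with
its exact law, from the trajectory up to $\hat\tau$ and an
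independent random variable, in such a way that on the event
\begin{eqnarray}
B=\{\min(\tau,\tau^*)\leq T/\eps-1\}
\end{eqnarray}
we have $\tau-\tau^*=o(1)$, and $\mu=\mu^*$ except with probability
$o(1)$.

Finally, the form of $\lambda_m$ shows that, for any $\nu>0$, the
probability that $\tau^*\leq T/\eps$ and
$|L_{\mu^*n}\bar\chi_{\tau^*}|\leq\nu$ is at most $DT\nu^2/\delta$.
Also $|\dot{\bar\chi}_t|\leq\|G_n\|\leq2$ for small $\eps$. Hence
(\ref{follow}) implies that on $B$ the unit vectors along
$P_\mu H\theta_\tau$ and $L_{\mu^*n}\bar\chi_{\tau^*}$ differ by
$o(1)$. Since $c_\mu\geq0$, relations (\ref{follow}), (\ref{single})
and (\ref{phase}) show that {\it at the first exit the state lies on
the arc (\ref{arc}) of the event $(\tau^*,\mu^*)$, up to a vanishing
error}:
\begin{eqnarray}
\psi_\tau=w(\delta)+o(1) \qquad {\rm on}\ B . \label{exit}
\end{eqnarray}

\section{Construction of the Coupling}

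After the time $\tau$ the commuting theory takes over. In the fast
time $s=(t-\tau)/\eps$, equation (\ref{sse}) has unit coupling and
Hamiltonian $\eps H$, and is driven by the Brownian motion
$W'_s=\sigma(W_{\tau+\eps s}-W_\tau)$. Let $\Psi_s$ solve the same
equation with the Hamiltonian omitted, starting from $w(\delta)$.
The Lipschitz property, Doob's inequality and Gronwall's lemma,
together with (\ref{exit}), show that on $B$
\begin{eqnarray}
\sup_{s\leq s_*}|\psi_{\tau+\eps s}-\Psi_s|=o(1) \label{fast}
\end{eqnarray}
for each fixed $s_*$. The two components of $\Psi_s$ are merely
multiplied by positive factors, so $\Psi_s=w(p_s)$, where
\begin{eqnarray}
\dd p_s=\Delta_{\mu^*}\,p_s(1-p_s)\dd W'_s, \qquad p_0=\delta .
\end{eqnarray}
After the time $s_*$ we continue $p_s$ with an independent Brownian
motion. It is a bounded martingale, so it converges and has finite
quadratic variation. Its limit is therefore $0$ or $1$, the latter
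with probability $\delta$. Optional stopping shows that
$X=\sup_sp_s$ has exactly the law (\ref{height}), whatever the
history up to $\tau$, and that $X=1$ almost surely coincides with
$p_\infty=1$. This is the mechanism identified in \cite{tbb} for the
factor $x^{-2}$. We take $X$ as the height of the event
$(\tau^*,\mu^*)$, so that $w(p_\infty)$ is the ray of the jump
process just after that event. Off $B$, or if the two exits fail to
match, we sample $X$ independently.

Given $\eta>0$, choose $s_*$ so large that, with probability at
least $1-\half\eta$, the points $w(p_{s_*})$ and
$w(\sup_{s\leq s_*}p_s)$ are within $\half\eta$ of $w(p_\infty)$ and
$w(X)$ respectively. The part of the arc with $p\leq\delta$ is
within $\sqrt\delta$ of $w(\delta)$, and
$d(\psi_t,\theta_t)=\sqrt q\leq\sqrt\delta$ for $t\leq\tau$. Now
(\ref{follow}) and (\ref{fast}) hold along every sequence of the
kind considered, and the overall phase of $\psi_0$ is immaterial. We
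therefore have the following uniform statement.

{\it For every $\eta>0$ there are $\eta',\eps_0>0$, with
$\eps_0s_*\leq\eta$, such that if $\eps\leq\eps_0$ and
$d(\psi_0,\chi)\leq\eta'$ for an eigenstate $\chi$ of $F$, then with
probability at least $1-\eta$:
\begin{enumerate}
\item $d(\psi_t,\bar\chi_t)\leq\sqrt\delta+\eta$ for all
$t\leq\hat\tau$;
\item on $B$ we have $|\tau-\tau^*|\leq\eta$, and the states visited
during $[\tau,\tau+\eps s_*]$ are within Hausdorff distance
$\sqrt\delta+\eta$ of the arc of the event $(\tau^*,\mu^*,X)$;
\item on $B$ the state $\psi_{\tau+\eps s_*}$ is within $\eta$ of
the state of the jump process just after that event.
\end{enumerate}}
\noindent The construction uses no increments of $W_t$ beyond
$\hat\tau+\eps s_*$. By the strong Markov property and (iii), it can
thus be repeated.

To prove (\ref{main2}) we apply this statement with $T+1$ in place
of $T$, and with $\sqrt\delta\leq\quat\omega$. The rate of events of
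height at least $\delta$ is at most $\eps\max_n\|R_n\|/\delta$. We
can therefore choose $k$, independent of $\eps$, so that fewer than
$k$ of them occur before $(T+1)/\eps$, except with probability
$\quat\omega$. Take a small $\eta_k$, and define
$\eta_{j-1}=\min(\eta_j,\eta'(\eta_j))$ for $j=k,\ldots,1$.

At the time $t_0=\sigma^{-1}$ we have $\Theta_{t_0}\to0$ as
$\sigma\to\infty$, uniformly over the systems in question. By
(\ref{main1b}), $N_{t_0}$ can be coupled to an index with law
$\pi_n$, with which it agrees except with probability $\Theta_{t_0}$.
We use this index to select $\chi_0$. By (\ref{main1}), for large
$\sigma$ we then have $d(\psi_{t_0},\chi_0)\leq\eta_0$ except with
probability $\eta_0$. If $\psi_0$ is an eigenstate this step is
unnecessary.

We now carry out the construction $k$ times, with accuracy $\eta_j$
at the $j$-th step, each process being restarted from its own
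current time and state. If a step fails, or $B$ does not occur, the
two processes are thereafter continued independently. At every step
the new event has the correct law given the entire past, so we
obtain the process of section 6 with its events of height at least
$\delta$. The lower spikes are added independently, given the path
of $\chi_t$, and their arcs lie within $\sqrt\delta$ of that path.

Suppose that no step fails, that there are fewer than $k$ events of
height at least $\delta$, and that none of them is within unit time
of $0$ or of $T/\eps$. This has probability at least
$1-\quat\omega-(k+1)\eta_k-C\eps$. The steps then cover the whole
interval, and the clocks of the two processes never differ by more
than $t_0+2k\eta_k$. Since $\chi_t$ has speed at most $2$ between
jumps, (i) and (ii) give
\begin{eqnarray}
d_H({\mathcal G},{\mathcal G}^*)\leq2\sqrt\delta+C_0(t_0+k\eta_k),
\end{eqnarray}
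where $C_0$ is an absolute constant. Choosing first $\eta_k$ small
and then $\sigma$ large, we arrive at (\ref{main2}).

\section{Law of the Greatest Fluctuation}

We begin by noting that (\ref{main2}) controls the state at each
fixed time. The probability of an event of height at least $\omega$
in $[t-\omega,t+\omega]$ is $O(\eps)$. If there is no such event,
and $d_H\leq\omega$, then
$d(\psi_t,\chi_t)\leq3\omega+\sqrt\omega$. Letting $\omega$ decrease
slowly as $\sigma\to\infty$, we obtain
\begin{eqnarray}
\sup_{\sigma^{-1}\leq t\leq\sigma^2T}
\EP\left[d(\psi_t,\chi_t)\right]\to0 . \label{fixed}
\end{eqnarray}
The density matrix is thus approximated by the solution of the
Lindblad equation with Hamiltonian $H_Z$ and operators
$\sqrt\eps L_{mn}$, as second-order perturbation theory predicts
\cite{kessler,zanardi}. That equation has many unravellings, and
(\ref{fixed}) identifies the one selected by the reduction dynamics.

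Next let $\psi_0\in{\mathcal H}_n$. Then $\ell_m=0$ for $m\neq n$,
so the left side of (\ref{main1}) is at least
$\EP[1-|P_n\psi_t|^2]$. Take $t=\sigma^2s$ with $s$ small. The
probability that the jump process has jumped by time $t$ is
\begin{eqnarray}
1-|S_n(t)\psi_0|^2=\eps\sum_{m\neq n}\int_0^t
|L_{mn}S_n(u)\psi_0|^2\dd u=\Lambda_t+O(s^2),
\end{eqnarray}
and the probability of two or more jumps is $O(s^2)$. By
(\ref{fixed}), the left side of (\ref{main1}) is at least
$\Lambda_t-O(s^2)-o(1)$ as $\sigma\to\infty$, whereas the right side
is $\Lambda_t+o(1)$. If, for example, ${\mathcal H}_n$ is
one-dimensional and $R_n\neq0$, then $\Lambda_t$ is a fixed positive
multiple of $s$. It follows that {\it the coefficient of $\Lambda_t$
in (\ref{main1}) cannot be reduced}.

For a conserved observable the fluctuations were bounded in
\cite{abbh} by means of maximal inequalities. For the fluctuations
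caused by noncommutativity we can give the limiting law itself. With
$\psi_0\in{\mathcal H}_n$, let
\begin{eqnarray}
Q_t=\sup_{0\leq u\leq t}\left(1-|P_n\psi_u|^2\right)
\end{eqnarray}
be the greatest weight found outside the initial eigenspace up to
time $t$, and let $Q_t^*$ be the same quantity for ${\mathcal G}^*$.
For $0<x<1$ we have $Q_t^*<x$ precisely when no event of height at
least $x$ has occurred. Hence
\begin{eqnarray}
\Prob[Q_t^*<x]=\exp\left(-\frac{\eps}{x}\int_0^t
\langle\bar\chi_u|R_n|\bar\chi_u\rangle\dd u\right)
=|S_n(t)\psi_0|^{2/x} . \label{Qstar}
\end{eqnarray}
The function $|P_n\psi|^2$ is $1$-Lipschitz with respect to $d$, so
$d_H\leq\omega$ implies
$Q^*_{t-\omega}-\omega\leq Q_t\leq Q^*_{t+\omega}+\omega$. Moreover,
(\ref{Qstar}) is equicontinuous in $t$, and locally in $x$. We
conclude that {\it for each $x\in(0,1)$, uniformly for
$t\leq\sigma^2T$,}
\begin{eqnarray}
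\Prob[Q_t<x]=|S_n(t)\psi_0|^{2/x}+o(1) \qquad (\sigma\to\infty).
\label{greatest}
\end{eqnarray}
In words, the probability of remaining below the level $x$ is the
probability of making no jump, raised to the power $1/x$.

As an illustration, take two spin-$\frac12$ particles, with $F$ the
$z$-component and $H$ the $x$-component of the total spin, so that
$H_Z=0$. The eigenspace $F=0$ is spanned by the singlet and one
triplet state, and on it $R_n$ is $16$ times the projection onto the
triplet state. If the initial state lies in this eigenspace and has
singlet weight $\varrho$, then
\begin{eqnarray}
\Prob[Q_t<x]=\left(\varrho+(1-\varrho)\,\ee^{-16t/\sigma^2}
\right)^{1/x}+o(1) .
\end{eqnarray}
For $0<\varrho<1$ the waiting time for a jump is not exponential, so
the measured value is not a Markov chain, as it would be for a
nondegenerate observable. As long as no jump occurs, the state
drifts from the L\"uders state towards the singlet, and the spikes
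gradually die out.

\vspace{0.5cm}

\end{document}
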